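\documentclass[10pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\fb}{\overline{f}}

\begin{document}


\title{Analytic mixing transformations with loosely Bernoulli cartesian product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An ergodic zero-entropy system is loosely Bernoulli when any two typical orbits can be matched after discarding a small proportion of their points. We give a short proof of Trujillo's theorem that, over suitable translations of $\T^2$, a dense set of smooth roof functions yields mixing transformations with loosely Bernoulli cartesian square. We do so by showing that Fayad's explicit real-analytic mixing examples already have this property.
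\end{abstract}

\section{Introduction}

Kakutani equivalence \cite{kakutani} identifies two ergodic automorphisms when they induce isomorphic maps on suitable sets of positive measure. In zero entropy the simplest class is that of the irrational rotations. Its members, studied by Katok \cite{katok75} and Feldman \cite{feldman}, are called \textit{standard} or \textit{loosely Bernoulli (LB)}. This class is closed under factors but not under products, and it is delicate to find a zero-entropy map $T$ which is smooth, mixing, and such that $T\times T$ is LB.

Trujillo \cite[Theorem 4.3]{trujillo} obtained such maps on $\T^3$ as time one maps of special flows, for a dense set of $C^\infty$ roof functions. His roofs come from the real-analytic mixing examples of Fayad \cite{fayad02} through infinitely many recursively chosen modifications. In this work we show that no modification is needed. This gives a short proof of Trujillo's theorem, for the same translation vectors, with a dense set of roofs that is explicit and consists of real-analytic functions (Theorem \ref{thm:main}).

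\subsection{Periodic approximations}

The usual route to an LB square is due to Katok \cite[Proposition 3.5]{katok03}. One finds two large, almost periodic towers of heights $h$ and $h+1$, whose product is then essentially a single tower. Towers of this kind rule out mixing if their measure stays bounded from below. For this reason Trujillo, building on \cite{fayad06}, flattens the roof on smaller and smaller sets. He then needs a quantitative version of Ferenczi's argument \cite{ferenczi} to accumulate the contributions of the resulting small towers, a recursion to keep the earlier towers alive, and a new verification of mixing.

We keep Katok's idea that two different periods allow any two product orbits to be synchronized, but we use no towers. In Fayad's flows \textit{every} point is almost periodic on certain time scales. The period varies with the point, which is what causes mixing. The same variation makes the periods of a typical pair of points independent enough for Katok's idea to apply.

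\subsection{Cartesian products}

Horocycle flows are LB while their squares are not, by Ratner \cite{ratner78,ratner79}, and Kanigowski and Wei \cite{kw} found non-LB products of Kochergin flows. In the positive direction, Katok's weak mixing example with LB square was made mixing by Gerber \cite{gerber}, and smooth weak mixing examples were built by Gerber and Kunde \cite{gk}. We know of no earlier real-analytic mixing example of zero entropy.

\subsection{Plan of the work}

Section \ref{sc:prelim} recalls the definitions. In Section \ref{sc:criterion} we check that, to prove loose-Bernoullicity, it is enough to match a set of pairs of orbits of positive measure. Section \ref{sc:main} produces such a set for the square of Fayad's transformation. Two elementary lemmas are left to the Appendix.

Apart from classical facts (continued fractions, Abramov's formula, and the ergodic theorems of Birkhoff and Kingman), the only result we quote is Fayad's mixing theorem, which is also the starting point of \cite{trujillo}.

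\section{Preliminaries}
\label{sc:prelim}

Let $U$ be a homeomorphism of a compact metric space $(X,d)$ preserving an ergodic Borel probability measure $\nu$ of zero entropy.

\subsection{Matchings}

A \textit{matching} of length $N$ and size $l$ is a pair of sequences of integers
\[ 0\le i_1<\dots<i_l<N, \qquad 0\le j_1<\dots<j_l<N. \]
Given a finite measurable partition $\Pa$ and $w,w'\in X$, put $\fb^{\Pa}_N(w,w')=1-l/N$, where $l$ is the largest size of a matching of length $N$ such that $U^{i_k}w$ and $U^{j_k}w'$ lie in the same element of $\Pa$ for every $k$. We say that $w,w'$ are \textit{$(N,\epsilon)$-matched} if some matching of length $N$ and size at least $(1-\epsilon)N$ satisfies $d(U^{i_k}w,U^{j_k}w')<\epsilon$ for every $k$.

\subsection{Loose-Bernoullicity}

The map $U$ is \textit{loosely Bernoulli} if for every $\Pa$, every $\epsilon>0$ and all large $N$ there is $w\in X$ with
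\[ \nu\big(\{w' \mid \fb^{\Pa}_N(w,w')<\epsilon\}\big)>1-\epsilon; \]
see \cite{feldman,orw}. By Fubini's theorem, this holds if $\fb^\Pa_N\to0$ almost everywhere on $X\times X$ for every $\Pa$. It is clear from the definition that the property passes to factors.

\section{A loose-Bernoullicity criterion}
\label{sc:criterion}

We claim no novelty for the following zero-one law. It is close to the criteria of Ferenczi \cite{ferenczi}, Ratner \cite{ratner81}, and Janvresse and de la Rue \cite{jdlr}. Matchings with respect to a metric, and their invariance along orbits, are used in \cite{kl,grk}. Applying subadditivity to common subsequences is classical \cite{deken}.

\begin{prop}
\label{prop:criterion}
Suppose that for every $\epsilon>0$
\[ \limsup_{N\to\infty}\,(\nu\times\nu)\big(\{(w,w') \mid w,w' \text{ are } (N,\epsilon)\text{-matched}\}\big)>0. \]
Then $U$ is loosely Bernoulli.
\end{prop}

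\begin{proof}
Fix $\Pa=\{P_1,\dots,P_m\}$ and let $F_N=N\fb_N^\Pa$. Concatenating matchings gives $0\le F_{N+N'}\le F_N+F_{N'}\circ(U\times U)^N$, so $F_N/N$ converges almost everywhere by Kingman's subadditive ergodic theorem \cite{kingman}. Replacing $w$ by $Uw$, or $w'$ by $Uw'$, changes $F_N(w,w')$ by at most $1$. The limit is therefore invariant in each variable separately, and by ergodicity it is almost everywhere equal to a constant $c$. We must show that $c=0$.

Given $\delta>0$, take compact sets $C_i\subset P_i$ whose union $C$ has measure greater than $1-\delta$. Take $\epsilon<\delta$ smaller than the distances between the $C_i$. By Fatou's lemma, the pairs that are $(N,\epsilon)$-matched for infinitely many $N$ form a set of positive measure. Choose such a pair for which $F_N/N\to c$ and both orbits visit $C$ with frequency $\nu(C)$. For large $N$, at most $2\delta N$ of the matched couples have a point outside $C$, and each of the others lies in a single $P_i$. Hence $c\le3\delta$.
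\end{proof}

\section{Analytic mixing transformations with LB cartesian product}
\label{sc:main}

Write $\|\cdot\|$ for the distance to $\Z$. Fix $\omega=(\Omega,\Omega')\in\R^2$ with $1,\Omega,\Omega'$ rationally independent. Let $1=q_0<q_1<\cdots$ and $1=q_0'<q_1'<\cdots$ be the denominators of the best approximations of $\Omega$ and $\Omega'$, so that
\begin{equation}
\label{eq:cf}
\frac1{2q_{n+1}}\le\|q_n\Omega\|\le\frac1{q_{n+1}},\qquad \frac1{2q'_{n+1}}\le\|q'_n\Omega'\|\le\frac1{q'_{n+1}}.
\end{equation}
As in \cite{fayad02,trujillo}, we assume that
\begin{equation}
\label{eq:growth}
q_n'\ge e^{3q_n},\qquad q_{n+1}\ge e^{3q_n'}\qquad\text{for all } n\ge1.
\end{equation}

\subsection{Special flows}

Let $C^\infty_+(\T^2)$ be the set of positive smooth functions on $\T^2$. For $\varphi\in C^\infty_+(\T^2)$ and $m\ge0$ put $S_m\varphi(\theta)=\sum_{j=0}^{m-1}\varphi(\theta+j\omega)$. Let $M_\varphi$ be the quotient of $\T^2\times\R$ by the identifications
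\[ [\theta,s]=[\theta+m\omega,\ s-S_m\varphi(\theta)]. \]
Every $z\in M_\varphi$ has a unique \textit{reduced} representative $[\theta,s]$ with $0\le s<\varphi(\theta)$, and we write $\theta(z)=\theta$. The \textit{special flow} $T_\varphi^t[\theta,s]=[\theta,s+t]$ preserves the normalized Lebesgue measure $\mu_\varphi$. Its time one map $T_\varphi$ has zero entropy by Abramov's formula \cite{abramov}.

The compact manifold $M_\varphi$ can be identified with $\T^3$, so that $T_\varphi$ becomes a diffeomorphism as regular as $\varphi$ (see \cite[Section 4]{fayad02}). The system denoted $(G_{\omega,\varphi},\mu_{\omega,\varphi})$ in \cite{trujillo} is such a copy of $(T_\varphi,\mu_\varphi)$. The properties we study are isomorphism invariants, so we work on $M_\varphi$.

\subsection{Mixing and the main theorem}

Fayad's roof is the real-analytic function
\[ \varphi_0(x,y)=1+\sum_{n\ge1}\big(X_n(x)+Y_n(y)\big), \]
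where
\[ X_n(x)=e^{-q_n}\cos(2\pi q_nx),\qquad Y_n(y)=e^{-q_n'}\cos(2\pi q_n'y). \]
It has average one and satisfies $\frac12\le\varphi_0\le\frac32$.

\begin{thm}[Fayad {\cite[Theorem 1]{fayad02}}]
\label{thm:fayad}
Under assumption (\ref{eq:growth}), the special flow $T^t_{\varphi_0}$ is mixing.
\end{thm}

By Lemma \ref{lem:cob}, the index at which the series starts is immaterial. We shall prove the following.

\begin{thm}
\label{thm:main}
Let $\mathcal S$ be the set of positive functions $\varphi_0+P$, where $P$ is a trigonometric polynomial of zero average. Then $\mathcal S$ is $C^\infty$-dense in
\[ \Big\{\varphi\in C^\infty_+(\T^2)\ \Big|\ \int_{\T^2}\varphi=1\Big\}. \]
For every $\varphi\in\mathcal S$, the transformation $T_\varphi$ is mixing and has zero entropy, and both $T_\varphi\times T_\varphi$ and $T_\varphi$ are loosely Bernoulli.
\end{thm}

Density follows by truncating the Fourier series of $\varphi-\varphi_0$. By Lemma \ref{lem:cob}, all the flows with roof in $\mathcal S$ are isomorphic. So from now on we only consider the roof $\varphi_0$, and we drop it from the notation $M,T,\mu$. Put
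\[ U=T\times T,\qquad \nu=\mu\times\mu. \]
Fix a metric $d$ on $M$ and use the maximum metric on $M\times M$. The map $U$ has zero entropy, it is ergodic by Theorem \ref{thm:fayad}, and $T$ is a factor of it. Thus it only remains to verify the hypothesis of Proposition \ref{prop:criterion} for $U$.

The verification uses two time scales. For times polynomial in $q_n$, the flow is almost periodic, with a period governed by $Y_{n-1}$. Two typical periods are independent, so two orbits of $U$ shadow each other after a small delay, provided that certain slow phases agree (Proposition \ref{prop:short}). For much longer times, these phases rotate at constant speeds governed by $X_n$ (Proposition \ref{prop:long}). With probability bounded from below, the speeds allow us to keep the phases in agreement by skipping a small proportion of the time.

\subsection{Birkhoff sums}

In what follows $n$ is large. The symbols $o(\cdot)$ and $O(\cdot)$ refer to $n\to\infty$ and are uniform in all points and times. Put
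\[ q=q_n,\qquad r=q'_{n-1},\qquad a=e^{-q},\qquad A=X_n,\qquad B=Y_{n-1}. \]
Thus $e^{3r}\le q$, $|A|\le a$ and $\|B\|_{C^1}=o(1)$. Using the best approximations $p/q$ of $\Omega$ and $p'/r$ of $\Omega'$, write
\[ \omega=\gamma+(\zeta,\eta),\qquad \gamma=(p/q,\,p'/r),\qquad H=1/|\eta|. \]
By (\ref{eq:cf}) and (\ref{eq:growth}),
\[ |\zeta|\le e^{-3q_n'},\qquad a^{-3}\le q_n'\le H\le 2rq_n'. \]
Let $\Gamma\subset\T^2$ be the group generated by $\gamma$. We have $qr\gamma=0$ in $\T^2$, the first coordinates of the elements of $\Gamma$ are all the multiples of $1/q$, and $A(x)$, $B(y)$ are $\Gamma$-invariant.

The next lemma is the splitting into low, resonant and high frequencies used in \cite{fayad02,fayad06}.

\begin{lem}
\label{lem:sums}
There is a function $g=g_n$ on $\T^2$, with $\|g\|_{C^1}=o(q)$, such that for all $\theta=(x,y)$ and $0\le m\le (q_n')^3$
\begin{equation}
\label{eq:long}
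S_m\varphi_0(\theta)=m(1+A(x))+\sum_{j=0}^{m-1}B(y+j\eta)+g(\theta+m\omega)-g(\theta)+o(1).
\end{equation}
In particular, for $0\le m\le q^{22}$,
\begin{equation}
\label{eq:short}
S_m\varphi_0(\theta)=m(1+B(y))+g(\theta+m\omega)-g(\theta)+o(1).
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{lem:cob} we can write $\sum_{k<n}X_k+\sum_{k<n-1}Y_k=g(\cdot+\omega)-g$, with
\[ \|g\|_{C^1}=O\big(q_{n-1}e^{-q_{n-1}}q+r\big)=o(q). \]
The terms of $\varphi_0$ other than these and $1,A,B$ add up to $O(e^{-q_n'})$, so they contribute $o(1)$. Finally $B(y+j\Omega')=B(y+j\eta)$, and $A(x+j\Omega)=A(x)+O(j|\zeta|)$ with $m^2|\zeta|=o(1)$. This proves (\ref{eq:long}). For $m\le q^{22}$ we have $ma=o(1)$ and $m^2|\eta|=o(1)$, which gives (\ref{eq:short}).
\end{proof}

\subsection{Short pieces of orbit}

We call $z,z'\in M$ \textit{aligned} if
\begin{equation}
\label{eq:aligned}
\theta(z')-\theta(z)\in\Gamma+[-2/q,\,2/q]\times[-q^{-22},\,q^{-22}].
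\end{equation}
Two points $w=(z_1,z_2)$ and $w'=(z_1',z_2')$ of $M\times M$ are aligned if $z_i,z_i'$ are aligned for $i=1,2$. Put $K=q^{20}$ and $L=q^{21}$.

\begin{prop}
\label{prop:short}
There are sets $G_n\subset M\times M$ with $\nu(G_n)\to1$ and the following property. If $w\in G_n$ and $w,w'$ are aligned, then for some integer $K<\sigma\le2K$
\[ d(U^{\sigma+t}w,\,U^tw')=o(1)\qquad\text{for all integers } 0\le t<L. \]
\end{prop}

\begin{proof}
Let $\ell(y)=qr(1+B(y))$. We first show that, for one coordinate, the suitable delays $\sigma$ contain an arithmetic progression of step $\ell(y)$.

\medskip
\noindent\textbf{Claim.} Let $z,z'$ be aligned, with $\theta(z)=(x,y)$. There is $\tau\in\R$ such that, whenever $\sigma\in(K,2K]$ is within $o(1)$ of $\tau+\ell(y)\Z$, we have $d(T^{\sigma+t}z,T^tz')=o(1)$ for $0\le t<L$.
\medskip

Write $z=[\theta,s]$ and $z'=[\theta',s']$ in reduced form, with $\theta'=(x',y')$. Choose $0\le j<qr$ such that $\theta'-\theta-j\gamma$ lies in the rectangle in (\ref{eq:aligned}), and set
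\[ \tau=j(1+B(y))+g(\theta')-g(\theta)+s'-s. \]
Suppose that $\sigma=\tau+k\ell(y)+o(1)$ with $k\in\Z$, and let $m=j+kqr$. Then $m(1+B(y))=\sigma+O(q)$, so $0\le m\le L$. Given $t$, consider the representatives
\begin{align*}
T^tz'&=\big[\theta'+m'\omega,\ s'+t-S_{m'}\varphi_0(\theta')\big],\\
T^{\sigma+t}z&=\big[\theta+(m+m')\omega,\ s+\sigma+t-S_{m+m'}\varphi_0(\theta)\big],
\end{align*}
where $0\le m'\le3L$ is chosen so that the first one is reduced. Their base points differ by $\theta+j\gamma-\theta'+m(\zeta,\eta)=O(1/q)$, so the values of $g$ at these points differ by $o(1)$. Also $m'(B(y')-B(y))=O(Lq^{-22})=o(1)$. Hence, by (\ref{eq:short}), their heights differ by
\[ \sigma+s-s'-m(1+B(y))+g(\theta)-g(\theta')+o(1)=\sigma-\tau-k\ell(y)+o(1)=o(1). \]
The projection $\T^2\times[-1,2]\to M$ is uniformly continuous, and the Claim follows.

Now let $\beta(y)=1/\ell(y)$. Define $G_n$ as the set of points $w=(z_1,z_2)$, with $\theta(z_i)=(x_i,y_i)$, for which
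\[ \big\{\sigma\cdot(\beta(y_1),\beta(y_2)) \mid \sigma\in\Z,\ K<\sigma\le 2K\big\} \]
is $q^{-3}$-dense in $\T^2$ for the maximum metric. Let $w\in G_n$ be aligned with $w'$, and let $\tau_1,\tau_2$ be given by the Claim for the two coordinates. Some integer $\sigma\in(K,2K]$ satisfies $\|(\sigma-\tau_i)/\ell(y_i)\|\le q^{-3}$ for $i=1,2$. It is then within $2qr\cdot q^{-3}=o(1)$ of both progressions, so it has the required property.

It remains to estimate $\nu(G_n)$. By Lemma \ref{lem:dense}, the vectors of $\T^2$ that fail the density condition form a set of area at most $q^{12}/K=q^{-8}$. Discard the points $y$ with $|\sin 2\pi ry|<1/q$, which have measure $O(1/q)$. On the rest of the circle $|\beta'|\ge e^{-r}q^{-2}$, and $\beta:\T\to(0,1)$ is at most $2r$-to-one. So $\beta$ sends Lebesgue measure on this set to a measure of density at most $2re^rq^2\le q^3$. The bad pairs $(y_1,y_2)$ thus have area at most $O(1/q)+q^6q^{-8}=o(1)$. Since the law of $\theta(z)$ under $\mu$ has density $\varphi_0\le\frac32$, we get $\nu(G_n)\to1$.
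\end{proof}

\subsection{Long pieces of orbit}

For $z\in M$ with $\theta(z)=(x,y)$, define its \textit{speed} by $v(z)=1/(1+A(x))$.

\begin{prop}
\label{prop:long}
For all $z,z'\in M$ there is $c\in\R$ such that $T^tz$ and $T^{t'}z'$ are aligned whenever $0\le t,t'\le qH/a$ and
\[ \Big\|\,c+\frac{v(z')t'-v(z)t}{H}\,\Big\|\le qa. \]
\end{prop}

\begin{proof}
Let $\Psi(y)=y+\int_0^yB$ and $\Phi(x,y)=(x,\Psi(y))$. The function $B$ has period $1/r$ and zero average, and $\Psi'\ge\frac12$. So $\Phi$ is a diffeomorphism of $\T^2$ commuting with the translations in $\Gamma$. We show that, for $0\le t\le qH/a$,
\begin{equation}
\label{eq:drift}
\Phi(\theta(T^tz))\in\Phi(\theta(z))+(0,\,\eta\, v(z)\,t)+\Gamma+O(a).
\end{equation}

Let $\theta=\theta(z)=(x,y)$. Then $\theta(T^tz)=\theta+m\omega$, where $S_m\varphi_0(\theta)=t+O(1)$. Thus $m=O(qH/a)$, and in particular $m\le(q_n')^3$. Multiply (\ref{eq:long}) by $\eta$. The terms involving $g$ become $O(a)$, and the sum becomes a Riemann sum with error $O(m\eta^2)=O(a)$. Hence
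\begin{align*}
\eta t&=(1+A(x))\,m\eta+\int_y^{y+m\eta}B+O(a)\\
&=(1+A(x))\big(\Psi(y+m\eta)-\Psi(y)\big)+O(a),
\end{align*}
where the second equality holds because $|A|\le a$ and the integral is bounded. Since $\theta+m\omega=(x+m\zeta,\,y+m\eta)+m\gamma$ and $m\zeta=O(a)$, this proves (\ref{eq:drift}).

Choose $c_0$ with $\Phi(\theta(z'))-\Phi(\theta(z))\in\Gamma+[-1/q,1/q]\times\{c_0\}$, and put $c=\operatorname{sign}(\eta)\,c_0$. For $t,t'$ as in the statement, (\ref{eq:drift}) applied to $z$ and $z'$ gives
\[ \Phi(\theta(T^{t'}z'))-\Phi(\theta(T^tz))\in\Gamma+[-2/q,\,2/q]\times[-2qa,\,2qa]. \]
The map $\Phi^{-1}$ commutes with $\Gamma$, fixes the first coordinate and at most doubles distances in the second. As $4qa\le q^{-22}$, the two points are aligned.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Fix $0<\epsilon<\frac18$, let $n$ be large in terms of $\epsilon$, and put
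\[ J=\Big\lceil\frac{H}{\epsilon aL}\Big\rceil,\qquad N=\lfloor(1+6\epsilon)JL\rfloor. \]
Then $N\le qH/a$, and $N\to\infty$ as $n\to\infty$. We exhibit a set of $(N,8\epsilon)$-matched pairs whose measure is bounded from below independently of $n$. By Proposition \ref{prop:criterion}, this will finish the proof.

\medskip
\noindent\textbf{Choice of the pairs.} For $w=(z_1,z_2)$ and $w'=(z_1',z_2')$, let $\xi_i=\cos2\pi qx_i$ and $\xi_i'=\cos2\pi qx_i'$, where $x_i$ and $x_i'$ are the first coordinates of $\theta(z_i)$ and $\theta(z_i')$. Consider the conditions
\begin{equation}
\label{eq:event}
\xi_1<\xi_1',\qquad \xi_2'-\xi_1'>1,\qquad 1+\epsilon<\frac{\xi_2-\xi_1}{\xi_2'-\xi_1'}<1+2\epsilon.
\end{equation}
They define a nonempty open subset of $(-1,1)^4$. The Lebesgue measure of the corresponding set of $(x_1,x_2,x_1',x_2')$ is therefore positive, and it does not depend on $n$. Since $\varphi_0\ge\frac12$, the pairs satisfying (\ref{eq:event}) have $\nu\times\nu$-measure bounded from below. We also require that
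\begin{equation}
\label{eq:good}
U^{jL}w\in G_n\quad\text{for at least $(1-\epsilon)J$ of the indices } 0\le j<J.
\end{equation}
By Markov's inequality this removes a set of measure at most $(1-\nu(G_n))/\epsilon=o(1)$.

Fix a pair satisfying (\ref{eq:event}) and (\ref{eq:good}). Write $v_i=v(z_i)$, $v_i'=v(z_i')$ and
\[ \Delta=v_1'-v_2',\qquad \kappa=(v_1-v_2)/\Delta. \]
We have $v_i=1-a\xi_i+O(a^2)$, and likewise for $v_i'$. So (\ref{eq:event}) gives
\begin{equation}
\label{eq:speeds}
a/2\le\Delta\le3a,\qquad 1+\epsilon/2\le\kappa\le1+3\epsilon,\qquad v_1'\le v_1\le\kappa v_1'.
\end{equation}

\medskip
\noindent\textbf{Aligning the blocks.} Let $c_i$ be given by Proposition \ref{prop:long} for $z_i,z_i'$, and put $e_i(t,t')=c_i+(v_i't'-v_it)/H$. Then
\begin{equation}
\label{eq:difference}
e_1(t,t')-e_2(t,t')=c_1-c_2+\Delta\cdot(t'-\kappa t)/H.
\end{equation}
Choose $t_*\in[0,2H/a]$ with $c_1-c_2+\Delta\cdot t_*/H\in\Z$. For $0\le j<J$ let $t_j$ be the least real number such that
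\[ t_j\ge t_*+\kappa jL\qquad\text{and}\qquad e_1(jL,t_j)\in\Z, \]
and let $k_j=\lfloor t_j\rfloor$. Note that $0\le t_j-t_*-\kappa jL\le2H$. These times have three properties.
\begin{enumerate}
\item \textit{$0\le k_j\le N-L$.} Indeed $t_j+L\le 2H/a+\kappa JL+2H\le(1+6\epsilon)JL$.

\item \textit{$k_{j+1}\ge k_j+L$.} The integer $e_1(jL,t_j)=\lceil e_1(jL,\,t_*+\kappa jL)\rceil$ is nondecreasing in $j$, because $\kappa v_1'\ge v_1$. Hence $v_1'(t_{j+1}-t_j)\ge v_1L\ge v_1'L$.

\item \textit{$U^{jL}w$ and $U^{k_j}w'$ are aligned.} By (\ref{eq:difference}) and (\ref{eq:speeds}), $\|e_2(jL,t_j)\|\le2\Delta\le6a$. Replacing $t_j$ by $k_j$ changes each $e_i$ by at most $2/H\le a$. So $\|e_i(jL,k_j)\|\le7a\le qa$ for $i=1,2$, and Proposition \ref{prop:long} applies.
\end{enumerate}

\noindent\textbf{The matching.} For each index $j$ as in (\ref{eq:good}), Proposition \ref{prop:short} and property 3 give an integer $0<\sigma_j\le2K$ such that
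\[ d\big(U^{jL+\sigma_j+t}w,\ U^{k_j+t}w'\big)<\epsilon\qquad\text{for } 0\le t<L-2K. \]
By properties 1 and 2, these couples of times form a matching of length $N$. Its size is at least
\[ (1-\epsilon)J(L-2K)\ge(1-2\epsilon)JL\ge(1-8\epsilon)N. \]
Thus $w$ and $w'$ are $(N,8\epsilon)$-matched. \qed

\section{Appendix}

Both lemmas below are standard, and we include their proofs for completeness.

\begin{lem}
\label{lem:cob}
Every real trigonometric polynomial $P$ on $\T^2$ of zero average can be written as $P=Q(\cdot+\omega)-Q$, with $Q$ a real trigonometric polynomial. For $P=X_k$ one can take $\|Q\|_{C^1}=O(q_ke^{-q_k}q_{k+1})$, and for $P=Y_k$ one can take $\|Q\|_{C^1}=O(q'_ke^{-q'_k}q'_{k+1})$. If $\varphi$ and $\varphi+P$ belong to $C^\infty_+(\T^2)$, their special flows are isomorphic.
\end{lem}

\begin{proof}
For $k\in\Z^2\setminus\{0\}$ take $\widehat Q(k)=\widehat P(k)/(e^{2\pi ik\cdot\omega}-1)$. The bounds follow from (\ref{eq:cf}) and $|e^{2\pi i\alpha}-1|\ge4\|\alpha\|$. The map $[\theta,s]\mapsto[\theta,s+Q(\theta)]$ from $M_{\varphi+P}$ to $M_\varphi$ is a well defined measure preserving bijection, and it conjugates the flows.
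\end{proof}

\begin{lem}
\label{lem:dense}
Let $K\ge1$ be an integer and $0<\delta<1$. The set of $\beta\in\T^2$ for which $\{\sigma\beta\mid \sigma\in\Z,\ K<\sigma\le2K\}$ is not $\delta$-dense, in the maximum metric, has area at most $1/(K\delta^4)$.
\end{lem}

\begin{proof}
Let $\beta,\theta$ be independent and uniformly distributed in $\T^2$. The points $\sigma\beta-\theta$ are uniformly distributed and pairwise independent, since for $\sigma\ne\sigma'$ the map $(\beta,\theta)\mapsto(\sigma\beta-\theta,\sigma'\beta-\theta)$ is a surjective endomorphism of $\T^4$. So the number $Z$ of indices $\sigma$ with $\sigma\beta$ within $\delta/2$ of $\theta$ has mean $K\delta^2$ and variance at most $K\delta^2$. By Chebyshev's inequality, $Z=0$ with probability at most $1/(K\delta^2)$. If the multiples of $\beta$ in the statement are not $\delta$-dense, then $Z=0$ for all $\theta$ in some square of area $\delta^2$. The bound follows from Fubini's theorem.
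\end{proof}

\end{document}
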